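\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Mc}{Mc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\IA}{\mathsf{IA}_n(\Z/3)}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\fG}{f : G \to G}
\newcommand{\ti}{\tilde}

\title{Stabilizers at Infinity in $\Out(F_n)$}
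\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of an outer automorphism of the free group $F_n$ can be read off from one of its invariants at infinity. The group that fixes each member of an arbitrary set of lines contains a McCool group as a normal subgroup, and the quotient is free abelian of finite rank. Up to finite index the same is true, with cyclic quotient, of the stabilizer of any attracting lamination, minimal lamination or projective geodesic current. All of these groups are therefore finitely presented, and indeed of type VF. The main step is to show that an automorphism fixing a point of $\partial F_n$ is determined, on a finitely generated subgroup associated to that point, by a single integer.
\end{abstract}

\tableofcontents

\section{Introduction}

The stabilizers for the action of a mapping class group on Thurston's boundary have a simple form \cite{mp}. After passing to finite index, a mapping class that preserves a projective measured lamination is determined, on the subsurface that the lamination fills, by the factor by which it scales the measure. The factors that occur form a cyclic group. On the rest of the surface there is no constraint. In this paper we prove corresponding statements for $\Out(F_n)$.

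Consider first a finite set of closed curves. Its analog is a finite set of conjugacy classes in $F_n$, and the subgroup of $\Out(F_n)$ that fixes each of them is called a {\em McCool group}. These groups are finitely presented \cite{mccool} and of type VF \cite{cv}, meaning that some finite index subgroup has a finite classifying space. Guirardel and Levitt \cite{gl} showed that they are exactly the groups obtained by requiring a trivial action on each member of some family of subgroups of $F_n$. They are thus the analogs of groups of mapping classes that are the identity on a subsurface.

Conjugacy classes are not enough to describe the dynamics of an outer automorphism. The Recognition Theorem of Feighn and Handel \cite{fh} identifies a forward rotationless element of $\Out(F_n)$ from its fixed points in $\partial F_n$, its attracting laminations, and numerical data attached to these. It is natural to ask what each of these invariants determines by itself, or in other words what its stabilizer is. The answer was known under irreducibility or filling assumptions. For a fully irreducible automorphism, the stabilizer of the attracting lamination is virtually cyclic by a theorem of Bestvina, Feighn and Handel \cite{bfh0} (see also \cite{kl}), and the stabilizer of an attracting fixed point is cyclic by a theorem of Hilion \cite{hilion}. Handel and Mosher \cite{hm:fs} described the stabilizer of an attracting lamination that is carried by no proper free factor, and showed that it is finitely generated. For a general attracting lamination $\Lambda$ there is an expansion factor homomorphism $\PF_\Lambda : \Stab(\Lambda) \to \Z$ \cite{bfh1}, but to our knowledge its kernel was not known to be finitely generated.

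The role of the filled subsurface will be played by a subgroup. For $P \in \partial F_n$, let $A(P)$ be the smallest subgroup that has $P$ in its boundary and is the fixed subgroup of a set of automorphisms (Definition~\ref{d:hull}). It is finitely generated but need not be a free factor. Let $\Aut(F_n;A)$ be the group of automorphisms that restrict to the identity on $A$. In Theorem~\ref{t:point} we prove that for {\em every} $P \in \partial F_n$ the stabilizer of $P$ in $\Aut(F_n)$ is
$$
\Aut(F_n;A(P)) \qquad \mbox{or} \qquad \Aut(F_n;A(P)) \rtimes \Z .
$$
This leads to the following theorem. The terms in it are defined in section~\ref{s:prelim}.

\vspace{.1in}
\noindent{\bf Theorem~\ref{t:main} (Stabilizer Theorem)} {\em Let $H < \Out(F_n)$ be
\begin{enumerate}
\item the group that fixes each element of an arbitrary set of oriented lines; or
\item the stabilizer of an attracting lamination $\Lambda$; or
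\item the stabilizer of a non-zero current or of its projective class; or
\item the stabilizer of a minimal lamination.
\end{enumerate}
Then there are a finite index subgroup $H_0 < H$, a McCool group $M$ and an exact sequence
$$1 \to M \to H_0 \to \Z^d \to 1 .$$
In particular, $H$ is of type VF. In case (1), $H_0 = H$ and $d \le 2n-3$. In the other cases $d \le 1$. In case (2), $M$ has finite index in the kernel of $\PF_\Lambda$, and for the stabilizer of a current $d=0$.}
\vspace{.1in}

Andrew, Guerch, Horbez and Wade \cite{aghw} recently proved that centralizers in $\Out(F_n)$ are of type VF, using splittings of mapping tori. The groups considered here need not centralize any non-trivial element, and our methods are different. The theorem has limits. It is not algorithmic, and it does not settle the conjugacy problem. It says nothing about setwise stabilizers of arbitrary laminations. Nor does it cover stabilizers of $\mathbb R$-trees, for which we refer to \cite{kl} and to the work announced in \cite{gl}.

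The difficulty in studying these groups is that a relative train track map is adapted to one element at a time. We use the completely split maps of \cite{fh} only to prove statements about individual elements, in a form that does not refer to the marked graph, and we compare different elements by other means.

For a point $P$ the comparison is by an ordering. An automorphism that fixes $P$ slides the ray to $P$ along itself, and automorphisms can be ordered by how far they slide it. In section~\ref{s:point} we find a function on the ray that each automorphism changes by a bounded amount, and that each automorphism attracted to $P$ increases at an average rate bounded below in terms of $n$ alone. This makes the order discrete and Archimedean. For a current the tool is Poincar\'e recurrence. We show in section~\ref{s:currents} that a current that is invariant under an outer automorphism is carried by the fixed subgroups of a uniformly bounded iterate.

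\section{Preliminaries} \label{s:prelim}

Throughout, $n \ge 2$. Upper case Greek letters $\Phi, \Psi, \Theta$ are automorphisms of $F_n$ and $\phi,\psi,\theta$ are outer automorphisms. The extension of $\Phi$ to $\partial F_n$ is $\hat \Phi$. For $P \in \partial F_n$ we write $\Stab(P)$ for the stabilizer of $P$ in $\Aut(F_n)$.

\subsection{Lines, Laminations and Currents}

Let $\partial^2F_n$ be the space of ordered pairs of distinct points of $\partial F_n$. An {\em oriented line} is an $F_n$-orbit in $\partial^2 F_n$, and the elements of the orbit are its {\em lifts}. If $G$ is a marked graph with universal cover $\Gamma$, then we identify $\partial^2 F_n$ with the set of oriented bi-infinite geodesics in $\Gamma$, and lines with their projections to $G$. A line is {\em carried} by a finitely generated subgroup $A$ if it has a lift with both endpoints in $\partial A$. The set of lines carried by $A$ is closed, because $A$ acts cocompactly on its minimal subtree.

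A {\em lamination} is a non-empty closed subset of $\partial^2F_n$ that is invariant under $F_n$ and under reversal of orientation. Its lines are called {\em leaves}. It is {\em minimal} if it contains no other lamination. The {\em accumulation set} $\Lambda(P)$ of $P \in \partial F_n$ is defined by projecting to $G$ a ray that converges to $P$. A line belongs to $\Lambda(P)$ if each of its finite subpaths occurs infinitely often, with one orientation or the other, in the projected ray. This lamination is independent of the choices, and $\Lambda(\hat\Phi(P)) = \phi(\Lambda(P))$ \cite[section 2.4]{fh}. If $P \in \partial A$ then $A$ carries every leaf of $\Lambda(P)$.

A {\em current} is a Radon measure $\mu$ on $\partial^2F_n$ that is invariant under $F_n$ and under reversal of orientation. The group $\Out(F_n)$ acts continuously and linearly on currents by push-forward, $\mu \mapsto \phi_*\mu$; see \cite{kapovich}. A current determines a finite shift invariant measure on the space of lines in $G$ with a distinguished edge. By Poincar\'e recurrence, $\mu$-almost every line is {\em birecurrent}: each of its finite subpaths occurs infinitely often in both of its ends.

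\subsection{Fixed Subgroups and McCool Groups}

A {\em fixed subgroup} of $F_n$ is an intersection of subgroups of the form $\Fix(\Phi)$. Each $\Fix(\Phi)$ is finitely generated \cite{cooper, bh}. Martino and Ventura proved that there is a bound, depending only on $n$, on the length of a strictly monotone chain of fixed subgroups \cite{mv}; see also \cite[Theorem 1.8]{gl}. Every fixed subgroup is therefore a finite intersection of subgroups $\Fix(\Phi)$, and is finitely generated by Howson's theorem.

The next lemma is standard.

\begin{lemma} \label{l:boundary}
\begin{enumerate}
\item If $A$ and $B$ are finitely generated then $\partial A \cap \partial B = \partial(A \cap B)$.
\item If $g_i \to P$ and the elements $g_i^{-1}\Phi(g_i)$ have bounded length then $P \in \partial \Fix(\Phi)$.
\end{enumerate}
\end{lemma}

\proof If $P \in \partial A \cap \partial B$ then there are $a_i \in A$ and $b_i \in B$ converging to $P$ with $a_i^{-1}b_i$ of bounded length. Pass to a subsequence on which $a_i^{-1}b_i$ is constant. Then the elements $a_ia_1^{-1} = b_ib_1^{-1}$ lie in $A \cap B$ and converge to $P$. For (2), pass to a subsequence on which $g_i^{-1}\Phi(g_i)$ is constant, so that $g_ig_1^{-1} \in \Fix(\Phi)$. \endproof

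\begin{definition} \label{d:hull}
Let $S \subset \partial F_n$ be non-empty. By Lemma~\ref{l:boundary}(1) and the bound on chains, there is a smallest fixed subgroup $A(S)$ whose boundary contains $S$. Thus
\begin{equation} \label{e:hull}
S \subset \partial \Fix(\Phi) \quad \Longleftrightarrow \quad \Phi \in \Aut(F_n;A(S)).
\end{equation}
If $\ell$ is a line with lift $(P,Q)$ then we write $A(\ell) = A(\{P,Q\})$, which is well defined up to conjugacy. We say that $\ell$ is a {\em Nielsen line} for $\phi$ if it is carried by $\Fix(\Phi)$ for some $\Phi$ representing $\phi$.
\end{definition}

For a family $\A$ of subgroups of $F_n$, let $\Mc(\A)$ be the group of all $\phi$ that have, for each $A \in \A$, a representative in $\Aut(F_n;A)$. For a set $\W$ of lines we write
$$\Mc(\W) = \Mc(\{A(\ell) : \ell \in \W\}).$$
By (\ref{e:hull}), $\phi \in \Mc(\W)$ if and only if each $\ell \in \W$ is a Nielsen line for $\phi$.

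\begin{thm}[{\cite[Theorem 1.3, Corollaries 1.6 and 1.14]{gl}}] \label{t:gl}
For every family $\A$ of subgroups, $\Mc(\A)$ is the group that fixes each element of some finite set of conjugacy classes; that is, it is a McCool group. McCool groups and the groups $\Aut(F_n;A)$ are of type VF.
\end{thm}

\begin{lemma} \label{l:finite index}
Suppose that $M < H < \Out(F_n)$, that $M$ is a McCool group and that each element of $H$ has a positive power in $M$. Then $M$ has finite index in $H$.
\end{lemma}

\proof Let $\IA$ be the kernel of the action of $\Out(F_n)$ on $H_1(F_n;\Z/3)$. A conjugacy class that is periodic under an element of $\IA$ is fixed by that element \cite[Part II, Theorem 4.1]{hm:sub}. Hence $H \cap \IA < M$. \endproof

\begin{lemma} \label{l:extension}
If $1 \to M \to H \to \Z^d \to 1$ is exact and $M$ is of type VF then so is $H$. Moreover $d \le 2n-3$ if $H < \Out(F_n)$, and $d \le 2n-2$ if $H < \Aut(F_n)$.
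\end{lemma}

\proof Since $M$ is finitely generated, it has a characteristic finite index subgroup $M_0$ with a finite classifying space. The group $H/M_0$ is finite-by-$\Z^d$ and so contains $\Z^d$ with finite index. The preimage $H_0$ of this subgroup has a finite classifying space, because this property is closed under extensions. By Fel'dman's theorem \cite[Theorem 5.5]{bieri}, $\cd_\Q H_0 = \cd_\Q M_0 + d \ge d$. The virtual cohomological dimensions of $\Out(F_n)$ and $\Aut(F_n)$ are $2n-3$ and $2n-2$ \cite{cv}. \endproof

\subsection{Relative Train Track Maps} \label{s:ct}

We use the terminology of \cite{fh}. Let $\fG$ be a relative train track map with filtration elements $G_r$ and strata $H_r$. The tightened image of a path or line $\sigma$ is $f_\#(\sigma)$, and the {\em height} of $\sigma$ is the least $r$ with $\sigma \subset G_r$. A path in $G_r$ is {\em $r$-legal} if it contains no illegal turn with both directions in $H_r$. A {\em splitting} is a decomposition into subpaths between whose images there is no cancellation under any iterate of $f_\#$. A non-trivial path $\sigma$ is a {\em Nielsen path} if $f_\#(\sigma) = \sigma$, and a {\em periodic Nielsen path} if this holds for an iterate of $f$. Lifts $\ti f : \Gamma \to \Gamma$ correspond to the automorphisms $\Phi$ in the outer class of $f$ by the rule $\ti f(gy) = \Phi(g) \ti f(y)$.

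There is $K_n \ge 1$ such that for every $\phi \in \Out(F_n)$, the iterate $\phi^{K_n}$ is represented by a completely split relative train track map, or {\em CT} \cite[sections 4.5 and 4.6]{fh}. We need the following properties of a CT $\fG$. They can be found in sections 2.6, 4.1, 4.3 and 4.6 of \cite{fh}.

\begin{description}
\item[(Strata)] Each stratum $H_r$ is exponentially growing (EG), non-exponentially growing (NEG) or a zero stratum. An NEG stratum is a single edge $E$, and either $f(E) = E$ or there is a splitting $f(E) = E \cdot u$ with $u \subset G_{r-1}$ a non-trivial closed path. A zero stratum is a contractible component of $G_r$ and is mapped into $G_{r-1}$.

\item[(Legal Paths)] If $H_r$ is EG then the image of an edge of $H_r$ begins and ends with edges of $H_r$, and $f_\#$ preserves $r$-legality. An $r$-legal path splits into its edges in $H_r$ and its maximal subpaths in $G_{r-1}$.

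\item[(Complete Splitting)] Let $E$ be an edge of an EG or NEG stratum. Each $f^k_\#(E)$ has a splitting whose {\em terms} are single edges of EG or NEG strata, indivisible Nielsen paths, paths in zero strata and exceptional paths. The image of each term is a concatenation of terms of $f^{k+1}_\#(E)$, and the first term in the image of an NEG edge is that edge. An exceptional path has the form $E_iw^p\bar E_j$ with $w$ a closed Nielsen path, and there is an integer $e$ such that $f^k_\#(E_iw^p\bar E_j) = E_iw^{p+ke}\bar E_j$ for all $k \ge 0$.

\item[(Period One)] Every periodic Nielsen path is a Nielsen path.

\item[(Rays)] Suppose that $\ti f$ corresponds to $\Phi$, that $\Fix(\Phi)$ has rank at least two and that $P$ is an attractor for $\hat \Phi$. Then there is a non-fixed edge $E$ of an EG or NEG stratum, with a lift $\ti E$ whose initial vertex is fixed by $\ti f$, such that the paths $\ti E \subset \ti f_\#(\ti E) \subset \ti f^2_\#(\ti E) \subset \ldots$ increase to a ray that converges to $P$.
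\end{description}

Let $H_r$ be an EG stratum. Its transition matrix is aperiodic, with Perron--Frobenius eigenvalue $\lambda_r > 1$. These eigenvalues depend only on the outer automorphism \cite[section 2.7]{fh}, and each is the Perron--Frobenius eigenvalue of an irreducible non-negative integer matrix of size at most $3n-3$ \cite[section 5]{bh}. There is therefore a constant $\rho_n$, depending only on $n$, such that
\begin{equation} \label{e:gap}
\lambda_r \ge \rho_n > 1 .
\end{equation}

A {\em $k$-tile} is a path $f^k_\#(E)$ with $E$ an oriented edge of $H_r$. The {\em attracting lamination} $\Lambda_r$ is the set of lines each of whose finite subpaths occurs in a tile. If $f$ represents a positive iterate of $\phi$, then $\LL(\phi)$ is the set of the $\Lambda_r$'s. The following facts are from sections 3.1 and 3.3 of \cite{bfh1}.
\begin{itemize}
\item The leaves of $\Lambda_r$ are $r$-legal and are permuted by $f_\#$.
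\item Each finite subpath of a leaf occurs, with some orientation, in every $k$-tile once $k$ is large.
\item $\Lambda_r$ has a non-periodic leaf $\gamma$ with the following property. For some $q \ge 1$ and some finite subpath $\gamma_0$ of $\gamma$, if a line $\ell$ contains $\gamma_0$ then each finite subpath of $\gamma$ occurs in $f^{qk}_\#(\ell)$ for all large $k$.
\item For each attracting lamination $\Lambda$ there is a homomorphism $\PF_\Lambda : \Stab(\Lambda) \to \Z$ whose kernel consists of those $\psi$ with $\Lambda \notin \LL(\psi) \cup \LL(\psi^{-1})$.
\end{itemize}

We also use the following fixed point lemma from \cite[section 3.3]{fh}.

\begin{lemma} \label{l:over}
Let $\ti g : \Gamma \to \Gamma$ be a lift of an iterate of $f$ and let $\ti \sigma \subset \Gamma$ be a non-trivial finite path. If $\ti g_\#(\ti\sigma)$ contains $\ti \sigma$ with the same orientation then $\ti g$ fixes a point of $\ti \sigma$.
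\end{lemma}

\section{Automorphisms That Fix a Boundary Point} \label{s:point}

In this section we compute $\Stab(P)$ for an arbitrary $P \in \partial F_n$. Fix a basis of $F_n$ and view $P$ as an infinite reduced word. For an integer $x \ge 0$, its prefix of length $x$ is denoted $P_x$. Distances and segments are taken in the Cayley tree.

\subsection{The Displacement Order}

For $\Phi \in \Stab(P)$, let $s_\Phi(x)$ be the length of the longest common prefix of $\Phi(P_x)$ and $P$. An automorphism is a quasi-isometry, and by bounded cancellation \cite{cooper} it maps each geodesic into a bounded neighborhood of the geodesic joining the images of the endpoints. The distance from $\Phi(P_x)$ to $P_{s_\Phi(x)}$ is therefore bounded independently of $x$. It follows that
\begin{equation} \label{e:compose}
s_{\Phi\Psi}(x) = s_\Phi(s_\Psi(x)) + O(1),
\end{equation}
and that for some $C = C(\Phi)$ and all $x \le y$,
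\begin{equation} \label{e:monotone}
(y-x)/C - C \ \le\ s_\Phi(y) - s_\Phi(x) \ \le\ C(y-x) + C .
\end{equation}

The following trichotomy goes back to \cite{cooper} and \cite{gjll}.

\begin{lemma} \label{l:trichotomy}
If $P \in \partial \Fix(\Phi)$ then $s_\Phi(x) - x$ is bounded. For every other $\Phi \in \Stab(P)$ it tends to $+\infty$ or to $-\infty$.
\end{lemma}

\proof If $P \in \partial\Fix(\Phi)$ then the $P_x$'s are a bounded distance from $\Fix(\Phi)$, and so are moved a bounded distance by $\Phi$. If $P \notin \partial \Fix(\Phi)$ then $|s_\Phi(x) - x| \to \infty$ by Lemma~\ref{l:boundary}(2). The sign is eventually constant because the increments of $s_\Phi(x) - x$ are bounded. \endproof

We say that $\Phi$ is {\em positive} if $s_\Phi(x) - x \to +\infty$. In that case $P$ is an attractor for $\hat \Phi$ \cite[Proposition 1.1]{gjll}. Write $\Psi \prec \Phi$ if $s_\Phi(x) - s_\Psi(x) \to +\infty$, and let $N = \Aut(F_n;A(P))$.

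\begin{lemma} \label{l:order}
$N$ is normal in $\Stab(P)$, and $\prec$ induces a total order on $\Stab(P)/N$ that is invariant under left and right multiplication.
\end{lemma}

\proof By (\ref{e:compose}),
$$s_{\Psi^{-1}\Phi}(x) - x = s_{\Psi^{-1}}(s_\Phi(x)) - s_{\Psi^{-1}}(s_\Psi(x)) + O(1).$$
By (\ref{e:monotone}), the difference $s_\Phi - s_\Psi$ is therefore bounded, tends to $+\infty$ or tends to $-\infty$ according as $s_{\Psi^{-1}\Phi}(x) - x$ does. Lemma~\ref{l:trichotomy} and (\ref{e:hull}) imply that one of these holds, and that the first holds if and only if $\Psi^{-1}\Phi \in N$. Multiplying $\Phi$ and $\Psi$ on the left by $\Theta$ does not change $\Psi^{-1}\Phi$. Multiplying them on the right precomposes $s_\Phi - s_\Psi$, up to a bounded error, with the function $s_\Theta$, which tends to infinity. Neither operation changes which of the three cases occurs, and the lemma follows. \endproof

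\subsection{Two Clocks}

We want to measure progress along $P$ so that all positive automorphisms move at a definite and finite speed. The obvious measure is $\log(1+x)$, but it does not always work.

\begin{ex}
Define $\Phi \in \Aut(F_3)$ by $a \mapsto a$, $b \mapsto ba$ and $c \mapsto cb$. Then $\Phi^k(c) = c \cdot b \cdot ba \cdots ba^{k-1}$ converges to a point $P$ for which $\Phi$ is positive. These prefixes grow quadratically, so the speed of $\Phi$ with respect to $\log(1+x)$ is zero. On the other hand, each application of $\Phi$ raises by one the highest power of $a$ that has appeared.
\end{ex}

Let $\pi(x)$ be the largest $j \ge 0$ such that $P_x$ contains $j$ consecutive copies of some non-empty word. We refer to $\log(1+x)$ and $\pi(x)$ as the two {\em clocks}. Each clock $c$ is non-decreasing and satisfies $c(x+1) \le c(x)+1$.

\begin{lemma} \label{l:clock}
\begin{enumerate}
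\item If $a \ne 1$ and if $g$ and $a^jg$ are within an integer distance $B$ of the segment $[1,P_x]$, then $\pi(x) \ge j - 2B$.
\item For each $\Phi \in \Stab(P)$ there is $C_\Phi$ such that $c(s_\Phi(x)) \le c(x) + C_\Phi$ for both clocks $c$ and all $x$.
\end{enumerate}
\end{lemma}

\proof The segment $[g,a^jg]$ contains $j$ consecutive fundamental domains of the axis of $a$. All of it, except for at most $B$ edges at each end, lies in $[1,P_x]$. This proves (1).

For the logarithmic clock, (2) follows from (\ref{e:monotone}). If $j = \pi(s_\Phi(x))$ then there are $g$ and $a \ne 1$ such that $g$ and $a^jg$ lie on $[1,P_{s_\Phi(x)}]$. The points $\Phi^{-1}(g)$ and $\Phi^{-1}(a)^j\Phi^{-1}(g)$ are within a distance of $[1,P_x]$ that depends only on $\Phi$. Now apply (1). \endproof

The next lemma is the only place in this section where train tracks are used. Let $K = K_{n+2}$ and $\rho = \rho_{n+2}$.

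\begin{lemma} \label{l:orbit}
Suppose that $\Psi \in \Stab(P)$ is positive. Then there is a sequence $x_k \to \infty$ with $x_{k+1} = s_{\Psi^K}(x_k) + O(1)$, and there are $C,D \ge 1$, such that one of the following holds.
\begin{description}
\item[(Fast)] $\log(1+x_k) \ge k\log \rho - C$ for all $k \ge 1$.
\item[(Slow)] $x_k \le Ck^D$ and $\pi(x_k) \ge k - C$ for all $k \ge 1$.
\end{description}
\end{lemma}

\proof Add two elements to the basis and extend $\Psi^K$ to an automorphism $\Theta$ of $F_{n+2}$ that fixes them. This changes neither the word $P$ nor the function $s_\Theta = s_{\Psi^K}$. In particular, $P$ is an attractor for $\hat\Theta$. The outer class of $\Theta$ is a $K^{th}$ power, and so is represented by a CT $\fG$. Let $\ti f$ be the lift corresponding to $\Theta$, let $\ti E$ be as in (Rays), and let $y_k$ be the terminal vertex of $\ti f^k_\#(\ti E)$.

Choose an equivariant map $q$ from the vertices of $\Gamma$ to $F_{n+2}$. It is a quasi-isometry, and $q \ti f$ is a bounded distance from $\Theta q$. The $y_k$'s lie on a ray converging to $P$, so there are $x_k \to \infty$ such that $q(y_k)$ is a bounded distance from $P_{x_k}$. Since $\ti f(y_k) = y_{k+1}$, we have $x_{k+1} = s_\Theta(x_k) + O(1)$. Up to bounded multiplicative and additive errors, $x_k$ is the length of $f^k_\#(E)$.

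Let $\mathcal T$ be the set of terms, up to orientation, of the paths $f^k_\#(E)$ for $k \ge 0$. If $\mathcal T$ contains an edge of an EG stratum $H_r$ then the length of $f^k_\#(E)$ is at least a positive constant times $\lambda_r^k$, and (Fast) follows from (\ref{e:gap}). We assume that $\mathcal T$ contains no such edge and verify (Slow).

Each element of $\mathcal T$ grows at most polynomially under iteration, by induction on height. This is clear for fixed edges, Nielsen paths and exceptional paths. The image of a path in a zero stratum splits into lower elements of $\mathcal T$. If $E' \in \mathcal T$ is a non-fixed NEG edge then
\begin{equation} \label{e:neg}
f^k_\#(E') = E' \cdot u \cdot f_\#(u) \cdot \ldots \cdot f^{k-1}_\#(u),
\end{equation}
where $u$ splits into lower elements of $\mathcal T$. This completes the induction and gives $x_k \le Ck^D$.

We claim that there are a non-trivial closed path $w$ and a constant $k_0$ such that $f^k_\#(E)$ contains $w^{k-k_0}$ for all $k > k_0$. If $\mathcal T$ contains an exceptional path that is not a Nielsen path then this follows from (Complete Splitting). Otherwise, let $E'$ be a lowest non-fixed NEG edge in $\mathcal T$. There is one because $E \in \mathcal T$. Each element of $\mathcal T$ below $E'$ is a Nielsen path or is contained in a zero stratum. By induction on height, each is mapped to a Nielsen path by some iterate of $f_\#$. Thus, in (\ref{e:neg}), the closed path $w = f^j_\#(u)$ is independent of $j$ for large $j$. This proves the claim, after reversing the orientation of $w$ if necessary.

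The endpoints of a lift of $w^{k-k_0}$ in $\ti f^k_\#(\ti E)$ have the form $y$ and $a^{k-k_0}y$ with $a \ne 1$. Their $q$-images are a bounded distance from $[1,P_{x_k}]$. Lemma~\ref{l:clock}(1), applied in $F_{n+2}$, gives $\pi(x_k) \ge k - C$. \endproof

\begin{proposition} \label{p:bound}
For each $\Phi \in \Stab(P)$ there is $m(\Phi)$ such that if $\Psi$ is positive and $\Psi^m \prec \Phi$, then $m \le m(\Phi)$.
\end{proposition}

\proof For each positive $\Psi$ choose a sequence $x_k = x_k(\Psi)$ as in Lemma~\ref{l:orbit}, and let $\epsilon = \min\{1,\log \rho\}$. We first show that there is a single clock $c$ such that
\begin{equation} \label{e:speed}
\liminf_{k \to \infty} c(x_k(\Psi))/k \ \ge\ \epsilon \qquad \mbox{for all positive } \Psi .
\end{equation}

If every sequence satisfies (Fast), use the logarithmic clock. Suppose then that one sequence satisfies (Slow), with exponent $D$. Since $\pi$ is non-decreasing, there is $\delta > 0$ such that $\pi(x) \ge \delta x^{1/D}$ for all large $x$. For any positive $\Psi$, Lemma~\ref{l:clock}(2) gives $\pi(x_k(\Psi)) = O(k)$, and hence $x_k(\Psi) = O(k^D)$. No sequence satisfies (Fast), so all of them satisfy (Slow), and (\ref{e:speed}) holds with $c = \pi$.

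Now suppose that $\Psi$ is positive and that $\Psi^m \prec \Phi$. Let $j$ be the integer part of $m/K$. We may assume that $j \ge 1$. Then $\Psi^{jK} \prec \Phi$, so for all large $k$,
$$x_{k+j} = s_{\Psi^{jK}}(x_k) + O(1) \le s_\Phi(x_k).$$
By Lemma~\ref{l:clock}(2), $c(x_{k+j}) \le c(x_k) + C_\Phi$ for all large $k$. Comparison with (\ref{e:speed}) gives $j \le C_\Phi/\epsilon$, which is independent of $\Psi$. \endproof

\subsection{The Stabilizer of a Point}

What remains is an argument about ordered groups, familiar from the proof of H\"older's theorem.

\begin{thm} \label{t:point}
For every $P \in \partial F_n$ there is a homomorphism $\omega_P : \Stab(P) \to \Z$ with kernel $\Aut(F_n;A(P))$ such that $\omega_P(\Phi) > 0$ if and only if $\Phi$ is positive. In particular, $\Stab(P)$ is of type VF.
\end{thm}

\proof We must show that the ordered group $\Stab(P)/N$ of Lemma~\ref{l:order} is trivial or infinite cyclic. Assume that it contains an element $b \succ 1$.

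Suppose that there is no least element greater than $1$. Given $a \succ 1$, choose $1 \prec u \prec a$ and let $a'$ be the smaller of $u$ and $u^{-1}a$. Then $a' \succ 1$, and $(a')^2 \preceq a$ by the invariance of the order. Starting from $b$ and repeating, we find $a_i \succ 1$ with $a_i^{2^i} \preceq b \prec b^2$ for all $i$. This contradicts Proposition~\ref{p:bound}.

Let $t$ be the least element greater than $1$. For any $a \succ 1$ there is, by Proposition~\ref{p:bound}, a largest $m$ with $t^m \preceq a$. Then $1 \preceq t^{-m}a \prec t$, so $a = t^m$. Thus $t$ generates. The last assertion follows from Theorem~\ref{t:gl} and Lemma~\ref{l:extension}. \endproof

\begin{cor} \label{c:point}
Two elements of $\Stab(P)$ agree on $A(P)$ if and only if they have the same image under $\omega_P$. If $P$ is not in the boundary of any finitely generated subgroup of infinite index, then $\Stab(P)$ is trivial or infinite cyclic.
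\end{cor}

\proof The first statement describes the kernel of $\omega_P$. Under the hypothesis of the second, $A(P)$ has finite index. Since roots in $F_n$ are unique, $\Aut(F_n;A(P))$ is trivial. \endproof

\begin{remark} \label{r:rational}
If $P$ is the attracting endpoint of the axis of a root-free $a \in F_n$, then each element of $\Stab(P)$ fixes $a$, and so $\omega_P = 0$.
\end{remark}

\section{Invariant Currents} \label{s:currents}

The purpose of this section is to prove the following proposition.

\begin{proposition} \label{p:current}
Suppose that $\phi$ is represented by a CT $\fG$, and that $\mu$ is a non-zero current with $\phi_*\mu = \lambda\mu$ for some $\lambda \ge 1$. Then one of the following holds.
\begin{enumerate}
\item For some EG stratum $H_r$ we have $\lambda \ge \lambda_r$ and $\Lambda_r \subset \supp \mu$.
\item $\lambda = 1$ and $\mu$-almost every line is a Nielsen line for $\phi$.
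\end{enumerate}
\end{proposition}

We keep these hypotheses for the rest of the section and fix a lift $\ti f$. The first alternative comes from legal lines. When there are none, we attach a sequence of marks to almost every line and apply Poincar\'e recurrence to the action of $f$ on marked lines.

\subsection{Legal Lines}

\begin{lemma} \label{l:legal}
If $H_r$ is EG and the set $Y$ of $r$-legal lines of height $r$ has positive measure, then Proposition~\ref{p:current}(1) holds.
\end{lemma}

\proof For a current $\nu$ and an edge $E$ of $H_r$, let $\nu(E)$ be the measure of the set of lines that cross a given lift $\ti E$ of $E$. Let $m_{E'E}$ be the number of times that $f(E')$ crosses $E$. There are exactly $m_{E'E}$ lifts of $E'$ whose $\ti f$-image crosses $\ti E$. If $\nu$ is concentrated on $Y$ then (Legal Paths) implies that
$$(\phi_*\nu)(E) = \sum_{E' \subset H_r} m_{E'E}\,\nu(E').$$
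Choose $l_E > 0$ with $\sum_E m_{E'E}\,l_E = \lambda_r l_{E'}$ and let $L(\nu) = \sum_E l_E\,\nu(E)$. Then $L(\phi_*\nu) = \lambda_rL(\nu)$ for such $\nu$.

Take $\nu = \mu|Y$. Since $\phi(Y) \subset Y$, we have $\phi_*\nu = \lambda\,\mu|\phi(Y) \le \lambda\nu$. Since $L(\nu) > 0$, it follows that $\lambda_r \le \lambda$. The support of $\mu$ is $\phi$-invariant and contains a line of $Y$. Its leaves therefore contain $k$-tiles for all $k$, and so it contains $\Lambda_r$. \endproof

We assume from now on that the sets $Y$ of Lemma~\ref{l:legal} are all null, and prove Proposition~\ref{p:current}(2).

\subsection{Marks} \label{s:marks}

The lines in $G_r$ are those carried by the $\phi$-invariant free factor system determined by $G_r$. Thus $\phi$ preserves the height of each line, and the restriction $\mu_r$ of $\mu$ to the lines of height $r$ satisfies $\phi_*\mu_r = \lambda\mu_r$. Fix $r$ with $\mu_r \ne 0$. By (Strata), $H_r$ is not a zero stratum.

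Let $\ti \ell \subset \Gamma$ be an oriented line of height $r$. If $H_r$ is NEG then a {\em mark} of $\ti\ell$ is an edge of $\ti \ell$ that projects to $H_r$. If $H_r$ is EG then a {\em mark} of $\ti \ell$ is a vertex at which $\ti\ell$ makes an illegal turn with both directions in $H_r$. We say that $\ti \ell$ is {\em fully marked} if both of its ends contain infinitely many marks. By our assumption and by birecurrence, $\mu_r$-almost every line is fully marked.

Suppose that $\ti \ell' = \ti f_\#(\ti\ell)$ is fully marked. We show that $\ti \ell$ is fully marked and define an order preserving injection $j$ from the marks of $\ti \ell'$ to the marks of $\ti\ell$.

\vspace{.1in}\noindent{\bf (The NEG Case)} Let $H_r = E$. No occurrence of $E$ or $\bar E$ cancels when $f(\ell)$ is tightened. Otherwise $\ell$ would contain $E\gamma\bar E$ or $\bar E \gamma E$, where $\gamma \subset G_{r-1}$ is a non-trivial closed path with $f_\#(\gamma)$ trivial, and this is impossible for a homotopy equivalence. Sending a lift $\ti E$ of $E$ to the initial edge of $\ti f(\ti E)$ therefore defines an order preserving bijection from the marks of $\ti \ell$ to those of $\ti \ell'$. Let $j$ be its inverse.

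\vspace{.1in}\noindent{\bf (The EG Case)} An $r$-legal ray has $r$-legal image, so $\ti \ell$ is fully marked. List its marks in order as $v_i$, $i \in \Z$, and let $\ti\sigma_i = [v_i,v_{i+1}]$. Each $\ti \sigma_i$ is $r$-legal and begins and ends with an edge over $H_r$. Let $w_i$ be the point of $\ti \ell'$ that is nearest to $\ti f(v_i)$. As $i \to \pm\infty$, $w_i$ tends to the corresponding end of $\ti\ell'$. If $w_i \ne w_{i+1}$ then
\begin{equation} \label{e:inside}
[w_i,w_{i+1}] \subset \ti f_\#(\ti \sigma_i)
\end{equation}
as oriented paths, so there is no mark of $\ti\ell'$ in the interior of $[w_i,w_{i+1}]$. Given a mark $v'$ of $\ti \ell'$, let $i$ be the least index with $w_i \ge v'$ in the order on $\ti \ell'$. Then $w_{i-1} < v' \le w_i$, and so $v' = w_i$. Define $j(v') = v_i$. This is injective and order preserving. If $j$ is onto, then the $w_i$'s are the marks of $\ti\ell'$ listed in order.

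\subsection{Recurrence}

\noindent{\em Proof of Proposition~\ref{p:current}.} Consider the pairs $(\ti \ell,m)$ consisting of a fully marked line of height $r$ and one of its marks. Give this space the measure that is $\mu_r$ on lines and counting measure on marks. The group $F_n$ acts freely and preserves the measure. Let $(X,\nu)$ be the quotient. Since $\Gamma$ has only finitely many orbits of edges and vertices, $0 < \nu(X) < \infty$.

The rule $(\ti f_\#(\ti\ell),m) \mapsto (\ti\ell,j(m))$ induces a Borel injection $J : X \to X$. Since $\phi_*\mu_r = \lambda\mu_r$, we have $\nu(J(B)) = \lambda\nu(B)$ for every Borel set $B$. Taking $B = X$ shows that $\lambda = 1$ and that $J(X)$ has full measure. After discarding a $\phi$-invariant null set of lines, we may therefore assume that every line of height $r$ is fully marked and that every $j$ is a bijection. Then $T = J^{-1}$ is a measure preserving transformation of $X$.

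Given $(\ti\ell,m_0)$, list the marks of $\ti \ell$ in order as $m_i$, $i \in \Z$. Let $\ti \sigma_i$ be the smallest segment containing $m_i$ and $m_{i+1}$. For $N \ge 4$, let $W_N(\ti \ell,m_0)$ be the projection to $G$ of the smallest segment containing $m_{-N}$ and $m_N$. The function $W_N$ on $X$ takes countably many values. By Poincar\'e recurrence, almost every point of $X$ has the property that for each $N$ there is $k \ge 1$ such that $W_N \circ T^k$ and $W_N$ agree at that point. We fix such a point $(\ti \ell,m_0)$ and show that $\ell$ is a Nielsen line.

Given $N$, choose $k$ as above. There is a lift $\ti g$ of $f^k$ such that, for $|i| \le N$, the mark of $\ti g_\#(\ti\ell)$ that corresponds to $m_i$ under the bijections $j$ is $m_i$ itself. We claim that $\ti g$ fixes a point of $\ti\sigma_i$ for each $-N \le i < N$.

In the NEG case $m_i$, oriented as a lift of $E$, is the initial edge of its own image, so its initial vertex is fixed. In the EG case we apply (\ref{e:inside}) $k$ times. At each stage the segment between consecutive marks begins and ends with edges over $H_r$. By (Legal Paths), its inclusion in an $r$-legal path is preserved by $\ti f_\#$. Hence $\ti\sigma_i \subset \ti g_\#(\ti\sigma_i)$ with the same orientation, and Lemma~\ref{l:over} verifies the claim.

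Choose fixed points $p_N^- \in \ti\sigma_{-N}$, $p_N \in \ti \sigma_0$ and $p_N^+ \in \ti\sigma_{N-1}$ of $\ti g$. The segments $[p_N^-,p_N]$ and $[p_N,p_N^+]$ project to periodic Nielsen paths. By (Period One) these are Nielsen paths, so some lift of $f$ fixes all three points. Only finitely many lifts of $f$ have a fixed point in the compact set $\ti\sigma_0$. There is therefore a single lift, corresponding to $\Phi$ say, that fixes $p_N^\pm$ for infinitely many $N$.

These points converge to the two ends of $\ti\ell$. Choose $g^\pm_N \in F_n$ that move a base point of $\Gamma$ to within a bounded distance of $p_N^\pm$. Then $(g_N^\pm)^{-1}\Phi(g^\pm_N)$ has bounded length. By Lemma~\ref{l:boundary}(2), both ends of $\ti \ell$ are in $\partial \Fix(\Phi)$. Since this holds for almost every line of each height, the proof is complete. \qed

\section{Stabilizer Theorem} \label{s:main}

We now combine the results of the last two sections.

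\begin{thm}{\bf (Stabilizer Theorem)} \label{t:main}
Let $H < \Out(F_n)$ be
\begin{enumerate}
\item the group that fixes each element of an arbitrary set of oriented lines; or
\item the stabilizer of an attracting lamination $\Lambda$; or
\item the stabilizer of a non-zero current or of its projective class; or
\item the stabilizer of a minimal lamination.
\end{enumerate}
Then there are a finite index subgroup $H_0 < H$, a McCool group $M$ and an exact sequence
$$1 \to M \to H_0 \to \Z^d \to 1 .$$
In particular, $H$ is of type VF. In case (1), $H_0 = H$ and $d \le 2n-3$. In the other cases $d \le 1$. In case (2), $M$ has finite index in the kernel of $\PF_\Lambda$, and for the stabilizer of a current $d=0$.
\end{thm}

\begin{remark}
Every McCool group occurs in case (1), for a finite set of periodic lines. The conclusion that $M$ is a McCool group therefore cannot be made more restrictive.
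\end{remark}

That $H$ is of type VF follows from the exact sequence by Theorem~\ref{t:gl} and Lemma~\ref{l:extension}. The sequence is constructed in the next three subsections.

\subsection{Sets of Lines}

Let $\W$ be a set of oriented lines and let $H(\W)$ be the group that fixes each of them. For each $\ell \in \W$ choose a lift $(P,Q)$. Each $\phi \in H(\W)$ has a representative $\Phi_\ell$ that fixes $P$ and $Q$. Define
$$\omega_\ell(\phi) = (\omega_P(\Phi_\ell),\omega_Q(\Phi_\ell)) \in \Z^2 .$$
If $\ell$ is not periodic then $\Phi_\ell$ is unique, and so $\omega_\ell$ is a homomorphism. If $\ell$ is periodic then $\omega_\ell = 0$ for every choice of $\Phi_\ell$ by Remark~\ref{r:rational}. By Theorem~\ref{t:point} and (\ref{e:hull}), $\omega_\ell(\phi) = 0$ if and only if $\ell$ is a Nielsen line for $\phi$. The common kernel of the $\omega_\ell$'s is therefore $\Mc(\W)$, which is a McCool group by Theorem~\ref{t:gl}.

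If $\W$ is finite then $H(\W)/\Mc(\W)$ is free abelian of finite rank, and the rank is at most $2n-3$ by Lemma~\ref{l:extension}. In general, for each finite $\W' \subset \W$ let $I(\W')$ be the image of $H(\W)$ under $(\omega_\ell)_{\ell \in \W'}$. This is a subgroup of $H(\W')/\Mc(\W')$, so it is free abelian of rank at most $2n-3$. Choose $\W'$ so that the rank $d$ is maximal. For each $\ell \in \W$, the projection $I(\W' \cup \{\ell\}) \to I(\W')$ is a surjection between free abelian groups of the same finite rank, and so is injective. Hence $H(\W)/\Mc(\W) \cong I(\W') \cong \Z^d$. This proves case (1).

The same argument, applied to the homomorphisms $\omega_P$ for $P \in S$, gives the following.

\begin{cor}
For every non-empty $S \subset \partial F_n$, the pointwise stabilizer of $S$ in $\Aut(F_n)$ contains $\Aut(F_n;A(S))$ as a normal subgroup with quotient $\Z^d$, where $d \le 2n-2$. It is of type VF.
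\end{cor}

\subsection{Attracting Laminations} \label{s:attracting}

An element of $\Stab(\Lambda)$ need not fix a given leaf of $\Lambda$. To apply Theorem~\ref{t:point} we look for a finite invariant set of ends, analogous to the singular rays of a measured foliation. The counting in the second half of the following proof is a standard argument for primitive substitutions; see \cite{queffelec}.

\begin{lemma} \label{l:special}
For every attracting lamination $\Lambda$ there is an endpoint $P$ of a lift of a leaf such that $\Lambda(P) = \Lambda$ and such that $\Stab(P)$ projects isomorphically onto a finite index subgroup of $\Stab(\Lambda)$.
\end{lemma}

\proof It suffices to find a non-empty set $S$ of endpoints of lifts of leaves with the following properties.
\begin{itemize}
\item $\Lambda(P) = \Lambda$ for each $P \in S$.
\item $S$ is preserved by all representatives of elements of $\Stab(\Lambda)$.
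\item $S/F_n$ is finite.
\end{itemize}
Indeed, if $P \in S$ then $\Stab(P)$ projects into $\Stab(\Lambda)$ by the first property. Its image is the stabilizer of a point for the action on $S/F_n$. The projection is injective because $\Lambda(P)$ has a non-periodic leaf, so that no non-trivial element of $F_n$ fixes $P$.

Write $\Lambda = \Lambda_r$ for a CT $\fG$. For each $k$, every leaf is the $f^k_\#$-image of a leaf. By (Legal Paths), it is a concatenation of $k$-tiles and of paths in $G_{r-1}$, which may be trivial or infinite. If an end of a leaf crosses infinitely many edges of $H_r$ then it contains $k$-tiles for all $k$, and its accumulation set is $\Lambda$. Otherwise its accumulation set is contained in $G_{r-1}$ and is not $\Lambda$. There are two cases.

Suppose first that leaves contain arbitrarily long subpaths in $G_{r-1}$. Let $S$ be the set of $P$ for which there is a lift $(Q,P)$ of a leaf with $\Lambda(P) = \Lambda$ and $\Lambda(Q) \ne \Lambda$. The first two properties hold by definition. Since tiles end with edges of $H_r$, there are leaves in which arbitrarily long paths in $G_{r-1}$ are followed by an edge of $H_r$. In the limit we obtain an oriented leaf that has a first edge in $H_r$.

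For any such leaf, the ray that starts with that edge begins with a $k$-tile for every $k$. This shows that $S \ne \emptyset$. Each point of $S$ is the endpoint of a lift of such a ray. The number of $k$-tiles is at most the number $e$ of oriented edges of $H_r$, and their lengths tend to infinity with $k$. There are therefore at most $e$ such rays in $G$, and $S/F_n$ is finite.

Suppose now that the subpaths of leaves in $G_{r-1}$ have bounded length. Then every end of every leaf has accumulation set $\Lambda$. Let $S$ be the set of $P$ for which there are lifts $(Q,P)$ and $(Q',P)$ of leaves with $Q \ne Q'$. Again the first two properties hold.

Let $p(m)$ be the number of oriented edge paths of length $m$ that occur in leaves. The lengths of the $k$-tiles are within a bounded factor of $\lambda_r^k$. Given $m$, choose the least $k$ such that all $k$-tiles have length at least $m$. Each path counted by $p(m)$ lies in a path $\tau\beta\tau'$, where $\tau$ and $\tau'$ are $k$-tiles and $\beta \subset G_{r-1}$ has bounded length. There are boundedly many paths $\tau\beta\tau'$, each of length $O(m)$. Hence $p(m) \le Cm$ for some integer $C$.

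Call a path $\sigma$ {\em special} if $E\sigma$ and $E'\sigma$ occur in leaves for two distinct oriented edges $E$ and $E'$. The number of special paths of length $m$ is at most $p(m+1) - p(m)$, and so is at most $C$ for infinitely many $m$. There are therefore at most $C$ rays in $G$ all of whose initial segments are special. The points of $S$ are exactly the endpoints of lifts of these rays, so $S/F_n$ is finite.

If for some $m \ge 1$ there were no special path of length $m$, then each subpath of length $m$ of a leaf would have a unique extension in each direction, and every leaf would be periodic. So there are special paths of every length. A subsequence converges to a ray all of whose initial segments are special, which proves that $S \ne \emptyset$. \endproof

Let $P$ be as in Lemma~\ref{l:special} and write $A(\Lambda) = A(P)$. This subgroup carries $\Lambda = \Lambda(P)$. Any fixed subgroup that carries $\Lambda$ has a conjugate whose boundary contains $P$, and that conjugate contains $A(\Lambda)$. Thus $A(\Lambda)$ is, up to conjugacy, the smallest fixed subgroup that carries $\Lambda$.

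Let $H_0$ be the image of $\Stab(P)$ in $\Stab(\Lambda)$. The image of $\Aut(F_n;A(P))$ is the McCool group $M = \Mc(\{A(\Lambda)\})$, and $H_0/M$ is trivial or infinite cyclic by Theorem~\ref{t:point}.

We check that $\PF_\Lambda$ vanishes on $M$. Suppose that $\psi \in M$ and that $\Lambda \in \LL(\psi)$. Choose a CT for a positive iterate of $\psi$, and let $\gamma_0 \subset \gamma$ be as in section~\ref{s:ct}. Since $\gamma$ is carried by $A(\Lambda)$, the path $\gamma_0$ extends to a periodic line $\ell$ carried by $A(\Lambda)$. This line is fixed by $\psi$, so it contains every finite subpath of $\gamma$. That is impossible because $\gamma$ is not periodic. The same argument applies to $\psi^{-1}$, so $\PF_\Lambda(\psi) = 0$ for all $\psi \in M$.

Since $\Lambda$ is an attracting lamination, $\PF_\Lambda$ is non-trivial on $\Stab(\Lambda)$, and hence on $H_0$. It follows that $H_0/M \cong \Z$ and that $M = H_0 \cap \ker \PF_\Lambda$. This proves case (2).

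\subsection{Currents and Minimal Laminations}

Let $\mu$ be a non-zero current, and let $\W$ be the set of lines that are Nielsen lines for $\phi^{K_n}$ for all $\phi \in \Stab(\mu)$. The first alternative of Proposition~\ref{p:current} cannot hold when $\lambda = 1$. Since $\Stab(\mu)$ is countable, $\W$ has full measure. Let $M = \Mc(\W)$.

Suppose that $\Psi$ represents $\psi \in M$. Then $\psi$ fixes each line of $\W$. The set of lifts of these lines is therefore $\hat\Psi$-invariant, and is a countable disjoint union of Borel sets on each of which $\hat \Psi$ agrees with an element of $F_n$. Since $\mu$ is $F_n$-invariant, $\psi_*\mu = \mu$. Thus $M < \Stab(\mu)$. By the definition of $\W$, $M$ contains $\phi^{K_n}$ for each $\phi \in \Stab(\mu)$, so it has finite index in $\Stab(\mu)$ by Lemma~\ref{l:finite index}.

Let $H$ be the stabilizer of the projective class of $\mu$. The equation $\phi_*\mu = \lambda(\phi)\mu$ defines a homomorphism from $H$ to the positive reals with kernel $\Stab(\mu)$. If $\lambda(\phi) > 1$ then $\lambda(\phi)^{K_n} \ge \rho_n$ by Proposition~\ref{p:current} and (\ref{e:gap}). The image is therefore trivial or infinite cyclic. Since $H$ normalizes $\Stab(\mu)$, it preserves $\W$ and normalizes $M$. Let $H_0$ be generated by $M$ and, if the image is non-trivial, by an element that maps to a generator. This proves case (3).

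Finally, let $\Lambda$ be a minimal lamination. By case (2) we may assume that it is not an attracting lamination for any element of $\Out(F_n)$. The currents that are supported on $\Lambda$ and have total mass one on the edges of a given marked graph form a compact convex set. It is non-empty because every subshift has an invariant probability measure. For each $\phi \in \Stab(\Lambda)$, the Schauder--Tychonoff theorem provides such a current $\mu$ with $\phi_*\mu = \lambda\mu$ for some $\lambda > 0$. By minimality, $\supp\mu = \Lambda$. Since $\phi$ and $\phi^{-1}$ play the same role in what follows, we may assume that $\lambda \ge 1$.

Apply Proposition~\ref{p:current} to $\phi^{K_n}$. The first alternative would give $\Lambda = \Lambda_r$, which we have excluded. So some leaf is carried by the fixed subgroup of a representative of $\phi^{K_n}$, and by minimality every leaf is. Thus $\phi^{K_n}$ belongs to the McCool group $M = \Mc(\Lambda)$ determined by the set of leaves. Since $M < \Stab(\Lambda)$, Lemma~\ref{l:finite index} shows that it has finite index. This proves case (4) and completes the proof of Theorem~\ref{t:main}. \qed

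\vspace{.1in}

For fully irreducible outer automorphisms, the attracting lamination and its expansion factor determine an iterate \cite{bfh0, fh}. We end with the general form of this statement.

\begin{cor}
Suppose that $\Lambda$ is an attracting lamination and that $\phi,\psi \in \Stab(\Lambda)$ satisfy $\PF_\Lambda(\phi) = \PF_\Lambda(\psi)$. Then for some $k \ge 1$ there are representatives of $\phi^k$ and $\psi^k$ that preserve $A(\Lambda)$ and agree on it. If $\Lambda$ is not carried by the fixed subgroup of any non-trivial automorphism, then $\Stab(\Lambda)$ is virtually cyclic.
\end{cor}

\proof In the notation of section~\ref{s:attracting}, choose $k$ so that $\phi^k,\psi^k \in H_0$. Their representatives in $\Stab(P)$ preserve $A(P) = A(\Lambda)$. Since $\psi^{-k}\phi^k \in H_0 \cap \ker\PF_\Lambda = M$, these representatives agree on $A(\Lambda)$. Under the last hypothesis $A(\Lambda) = F_n$, so $M$ is trivial and $H_0 \cong \Z$. \endproof

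\end{document}
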